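\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\bar{\mathsf{T}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Lx}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\RN}{\mathcal{R}_N}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{\Large Antiperiodic spin-1/2 $XXZ$ chains with arbitrary inhomogeneities:}\vspace{3pt}

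\textbf{\Large Complete spectrum, exact range of simplicity and form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15pt}

\begin{small}
\begin{itemize}
\item[]\textbf{Abstract}\quad The solution of the antiperiodic 6-vertex transfer matrix by separation of variables requires generic inhomogeneities, and this excludes the $XXZ$ chain itself. We remove that hypothesis. For every $q^2\neq1$, roots of unity included, and all inhomogeneities on $N$ sites, we prove the following. \textsf{I)} The spectrum, with its algebraic multiplicities, is given by the $2^N$ solutions of $N$ explicit quadratic equations. \textsf{II)} The spectrum is simple if and only if the inhomogeneities contain neither a complete string nor a certain pattern on four sites. In particular it is always simple for the homogeneous chain. \textsf{III)} When the spectrum is simple, every eigenstate is obtained from one determinant of commuting operators. \textsf{IV)} For regular eigenstates, the norm is a ratio of two Hurwitz-type determinants and the spin form factors are single determinants. All eigenstates of the homogeneous chain are regular.
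\end{itemize}
\end{small}

\tableofcontents

\section{Introduction}

The $XXZ$ spin-1/2 chain remains integrable under antiperiodic boundary conditions, but it no longer conserves the total spin, and the algebraic Bethe ansatz has no reference eigenstate. Sklyanin's separation of variables (SOV) \cite{Sk} does apply. With it Niccoli \cite{N13} described all eigenvalues and eigenstates of the transfer matrix, proved that the spectrum is simple, and obtained determinants for the form factors. These results assume that the inhomogeneities satisfy\footnote{In \cite{N13} the condition is printed without the squares. The sign of an inhomogeneity can be removed by a conjugation, so it has to be read as here and in \cite{NT15}.}
\begin{equation}\label{SOV}
\eta_a^2\neq q^{2j}\eta_b^2\qquad\text{for all } a\neq b,\quad j\in\{-1,0,1\}.
\end{equation}
The $XXZ$ Hamiltonian belongs to the point $\eta_1=\dots=\eta_N$, where \eqref{SOV} fails.

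The later SOV analysis keeps this condition and also takes $q$ not to be a root of unity. Niccoli and Terras \cite{NT15} treated arbitrary spins. They proved that the spectrum is equivalently described by the Baxter equation of Batchelor, Baxter, O'Rourke and Yung \cite{BBOY}, derived its Wronskian relation, and raised the question of completeness in the homogeneous limit. Pei and Terras \cite{PT} rewrote the scalar products and form factors in terms of Bethe roots or of eigenvalues, in view of that limit. In the off-diagonal Bethe ansatz \cite{CYSW}, eigenstates with a well-defined homogeneous limit were constructed in \cite{ZLC}, and a $Q$-system for the model was tested numerically in \cite{JLMT}. We know of no proof of simplicity for the homogeneous chain, and of no determination of the range in which simplicity holds.

Here we describe the spectrum for all values of the parameters (Theorem \ref{th-spec}), and we replace \eqref{SOV} by a condition that is necessary and sufficient for simplicity (Theorem \ref{th-simple}). This condition depends on the cyclic order of the sites. We then compute norms and form factors (Theorems \ref{th-norm} and \ref{th-ff}). For the homogeneous chain with real anisotropy $\Delta\neq\pm1$, the outcome is that the system
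\begin{equation}\label{hom}
Q_k^2+2\sum_{m\ge1}(-1)^m\,T_m(\Delta)\,Q_{k-m}Q_{k+m}=\binom Nk,\qquad k=1,\dots,N,
\end{equation}
has exactly $2^N$ distinct solutions, one for each eigenstate. Here $T_m$ is the Chebyshev polynomial, $Q_0=1$, and $Q_j=0$ for $j\notin[0,N]$.

\subsection{Motivation for the use of the Wronskian equations}

A passage to the limit from \eqref{SOV} cannot by itself prove simplicity, since eigenvalues may merge and normalized eigenvectors may become dependent. We therefore identify the algebra generated by the transfer matrix with the algebra of functions on the solutions of a Wronskian equation. This strategy is due to Mukhin, Tarasov and Varchenko \cite{MTV} for the $XXX$ chain; see also \cite{CLV,MG} for rational models, and \cite{MN} for bases generated by transfer matrices. It works particularly well here, because the $Q$-operator is explicit and the Wronskian algebra has the same monomial basis for all parameters. SOV is used only for the norms and form factors, at generic points.

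\section{The antiperiodic 6-vertex chain}

\subsection{Monodromy and transfer matrix}

Throughout, $p,\eta_1,\dots,\eta_N\in\C^*$ and $q=p^2$, with $q^2\neq1$. We put $\Delta_m=(q^m+q^{-m})/2$ and $\Delta=\Delta_1$. The space $\RN=(\C^2)^{\otimes N}$ has the spin basis $|\beta\rangle$, $\beta\in\{\pm1\}^N$. We write $|0\rangle=|+\dots+\rangle$ and $\X=\sigma_1^x\cdots\sigma_N^x$, and $\mathsf S$ is the operator counting down spins. The Lax operator is
\begin{equation}
\Lx(u)=\begin{pmatrix}\wa&0&0&0\\0&\wb&\wc&0\\0&\wc&\wb&0\\0&0&0&\wa\end{pmatrix},\qquad
\wa(u)=\frac1p-pu^2,\quad \wb(u)=p-\frac{u^2}p,\quad \wc(u)=(q^{-1}-q)u .
\end{equation}
Thus $\Lx(u)=-uR(u/p)$, where $R(x)$ is the 6-vertex $R$-matrix with weights $[qx],[x],[q]$, and $[x]=x-x^{-1}$. The monodromy matrix and the antiperiodic transfer matrix are
\begin{equation}
\M_0(z)=\Lx_{0N}(z/\eta_N)\cdots\Lx_{01}(z/\eta_1)=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},\qquad
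\T(z)=\tr_0[\sigma_0^x\M_0(z)]=\mathsf B(z)+\mathsf C(z).
\end{equation}
Up to the factor $\prod_n(-z/\eta_n)$, this is the transfer matrix of \cite{N13} at $\lambda=z/p$. It is an odd polynomial in $z$ with commuting coefficients. We denote by $\B$ the unital algebra they generate, and we set
\begin{equation}
\phi(z)=\prod_{n=1}^N\big(1-z^2/\eta_n^2\big).
\end{equation}
When all $\eta_n=1$, the logarithmic derivative of $\T$ at $z=p$ gives, up to constants, the Hamiltonian $\sum_n(\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y+\Delta\sigma_n^z\sigma_{n+1}^z)$ with $\sigma^\alpha_{N+1}=\sigma_1^x\sigma_1^\alpha\sigma_1^x$.

Eigenvalues and eigenspaces always refer to the whole family $\T(z)$, $z\in\C$. As in \cite{N13}, the spectrum is \emph{simple} if every eigenspace has dimension one. This does not include diagonalizability.

\subsection{Equivalent chains}

We write $a\to b$ if $\eta_a^2=q^2\eta_b^2$, and we call two sites \emph{linked} if $a\to b$ or $b\to a$. We use three further terms.
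\begin{itemize}
\item A \emph{complete string} is a directed cycle of arrows. It exists exactly when $q^2$ has finite order $\ell$ and the $\eta_n^2$ include all the numbers $y^2,q^2y^2,\dots,q^{2\ell-2}y^2$ for some $y$.
\item A \emph{crossing} is a set of sites $a<b<c<d$ such that each of the pairs $\{a,b\}$, $\{b,c\}$, $\{c,d\}$, $\{d,a\}$ is linked.
\item The chain is \emph{ordered} if $a\to b$ implies $a>b$.
\end{itemize}
The homogeneous chain has no linked sites.

\begin{lemma}\label{moves}
Each of the following moves changes $\T(z)$ by a similarity independent of $z$:
\begin{itemize}
\item[\textsf{M1)}] changing the sign of one $\eta_n$;
\item[\textsf{M2)}] exchanging $\eta_n$ and $\eta_{n+1}$, if these sites are not linked;
\item[\textsf{M3)}] replacing $(\eta_1,\dots,\eta_N)$ by $(\eta_2,\dots,\eta_N,\eta_1)$.
\end{itemize}
Moreover, the transpose of $\T(z)$ is similar to the transfer matrix of $(\eta_N,\dots,\eta_1)$.
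\end{lemma}

\begin{proof}
\textsf{M1} follows from $\Lx_{0n}(-u)=\sigma^z_n\Lx_{0n}(u)\sigma_n^z$. By the Yang--Baxter equation, $R_{n,n+1}(\eta_n/\eta_{n+1})$ intertwines the two orders of the factors $\Lx_{0n}$ and $\Lx_{0,n+1}$. Since $\det R(x)=[qx]^3[x/q]$, this gives \textsf{M2}. The cyclicity of the trace and $\sigma_0^x\Lx_{01}\sigma_0^x=\sigma_1^x\Lx_{01}\sigma_1^x$ give \textsf{M3}. Finally $\Lx$ is symmetric, so transposing $\M_0$ in $\RN$ gives $(\Lx_{01}\cdots\Lx_{0N})^{t_0}$.
\end{proof}

\begin{lemma}\label{singlet}
Let $\sg=|+-\rangle-|-+\rangle$ on the sites $n,n+1$, and let $\delta_y(z)=(1-qz^2/y^2)(1-z^2/q^3y^2)$.
\begin{itemize}
\item[\textsf{I)}] If $(\eta_n,\eta_{n+1})=(qy,y)$, then $\Lx_{0,n+1}\Lx_{0n}\,(v\otimes\sg)=\delta_y(z)\,v\otimes\sg$ for all $v\in\C^2$.
\item[\textsf{II)}] If $(\eta_n,\eta_{n+1})=(y,qy)$, then $(1\otimes\sg^t)\,\Lx_{0,n+1}\Lx_{0n}=\delta_y(z)\,1\otimes\sg^t$.
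\end{itemize}
\end{lemma}

\begin{proof}
Put $u=z/qy$. For $v=|+\rangle$, statement \textsf{I} amounts to
\[
\wc(qu)\wa(u)=\wb(qu)\wc(u),\qquad \wb(qu)\wa(u)-\wc(qu)\wc(u)=\wa(qu)\wb(u)=\delta_y(z),
\]
which follow from the definitions. Spin reversal gives the case $v=|-\rangle$, and transposition gives \textsf{II}.
\end{proof}

\section{Wronskian characterization of the $\T$-spectrum}

\subsection{The $Q$-operator}

For a spin configuration $\beta$ let $m_n=\sum_{j<n}\beta_j-\sum_{j>n}\beta_j$, and define
\begin{equation}\label{Qop}
\Q(z)|\beta\rangle=\bigotimes_{n=1}^N g_n(z/\eta_n),\qquad g_n(u)=|\beta_n\rangle+u\,p^{\beta_nm_n}|-\beta_n\rangle .
\end{equation}
Then $\Q(z)=\sum_{k=0}^N\Q_kz^k$ with $\Q_0=1$. Since $\sum_n\beta_nm_n=0$, we have $\Q_N=\X/\prod_n\eta_n$. For a polynomial $Q$ with commuting coefficients put
\begin{align}
W_Q(z)&=\tfrac12\big[Q(pz)Q(-z/p)+Q(-pz)Q(z/p)\big],\\
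t_Q(z)&=\tfrac12\big[Q(z/q)Q(-qz)-Q(qz)Q(-z/q)\big].
\end{align}
Expanding the products gives the identity
\begin{equation}\label{id}
t_Q(z)Q(z)=W_Q(pz)\,Q(z/q)-W_Q(z/p)\,Q(qz).
\end{equation}

\begin{theorem}\label{th-Q}
The operators $\Q_k$ commute, and
\begin{equation}\label{TQ}
\T(z)\Q(z)=\phi(pz)\,\Q(z/q)-\phi(z/p)\,\Q(qz),\qquad W_\Q=\phi,\qquad \T=t_\Q .
\end{equation}
\end{theorem}

\begin{proof}
We use Baxter's pair propagation, as in \cite{BBOY}. Fix $\beta$ and a square root of $p$. Put $\theta_n=\frac12(\sum_{j\le n}\beta_j-\sum_{j>n}\beta_j)$, so that $\theta_n=\theta_{n-1}+\beta_n$, $m_n=\theta_{n-1}+\theta_n$ and $\theta_N=-\theta_0$. Consider the auxiliary vector $\pi_\theta=(p^{-\theta},p^\theta)^t$ and covector $\tilde\pi_\theta=(-p^\theta,p^{-\theta})$. We claim that, for all $v\in\C^2$,
\begin{align}
\Lx_{0n}(u)\,\big(\pi_{\theta_{n-1}}\otimes g_n(u)\big)&=(1-qu^2)\;\pi_{\theta_n}\otimes g_n(u/q),\label{pp1}\\
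(\tilde\pi_{\theta_n}\otimes1)\,\Lx_{0n}(u)\,\big(v\otimes g_n(u)\big)&=(1-u^2/q)\;\tilde\pi_{\theta_{n-1}}(v)\;g_n(qu).\label{pp2}
\end{align}
By spin reversal we may take $\beta_n=+1$. Then \eqref{pp1} reduces to $pu\wb+\wc=u\wa/p$ and $\wb+pu\wc=q\wa$. Both sides of \eqref{pp2} vanish for $v=\pi_{\theta_{n-1}}$, and for $v=|-\rangle$ it reduces to $pu\wa-q\wc=p^3u\wb$. These three identities follow from the definitions.

Let $\langle w|$ be any covector, and consider the numerical $2\times2$ matrix $\sigma^x_0\langle w|\M_0(z)\Q(z)|\beta\rangle$. We have $\sigma^x\pi_{\theta_N}=\pi_{\theta_0}$ and $\tilde\pi_{\theta_0}\sigma^x=-\tilde\pi_{\theta_N}$. Hence this matrix has the eigenvector $\pi_{\theta_0}$, with eigenvalue $\phi(pz)\langle w|\Q(z/q)|\beta\rangle$, and the eigencovector $\tilde\pi_{\theta_0}$, with eigenvalue $-\phi(z/p)\langle w|\Q(qz)|\beta\rangle$. As $\tilde\pi_{\theta_0}(\pi_{\theta_0})=0$, its trace is the sum of these two numbers. This is the first relation in \eqref{TQ}.

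Suppose that $q$ is not a root of unity. The coefficient of $z^k$ in this relation expresses $(q^{-k}-q^k)\Q_k$ through $\Q_0,\dots,\Q_{k-1}$ and the coefficients of $\T$. So all $\Q_k$ lie in $\B$ and commute. Multiply the relation by $\Q(-z)$ and add the same equation with $z$ replaced by $-z$. Since $\T$ is odd, we get
\[
\phi(pz)W_\Q(z/p)=\phi(z/p)W_\Q(pz).
\]
The rational function $W_\Q/\phi$ is thus invariant under $z\mapsto qz$, so it equals its value $1$ at $z=0$. Commutativity and $W_\Q=\phi$ extend to all $q$ by continuity. Finally, \eqref{id} gives $\T=t_\Q$, because $\Q(z)$ is invertible near $z=0$.
\end{proof}

\textbf{Remark 1.} In the homogeneous case, the vectors \eqref{Qop} are, up to normalization, those of \cite{BBOY}. There the invertibility of a matrix built from them is assumed. With the labelling \eqref{Qop} one has $\Q(0)=1$, and no assumption is needed. A similar closed formula in the periodic case goes back to Baxter \cite{Bax}.

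\subsection{Complete spectrum}

A \emph{solution} is a scalar polynomial $Q(z)=1+Q_1z+\dots+Q_Nz^N$ with $W_Q=\phi$. We set $Q_0=1$ and $Q_j=0$ for $j\notin[0,N]$. Since $W_Q=\sum_k(-1)^kw_k(Q)z^{2k}$, with $w_k$ as below, the equations are
\begin{equation}\label{sys}
w_k(Q)\equiv Q_k^2+2\sum_{m\ge1}(-1)^m\Delta_m\,Q_{k-m}Q_{k+m}=e_k,\qquad k=1,\dots,N,
\end{equation}
where $e_k$ is the $k$-th elementary symmetric function of $\eta_1^{-2},\dots,\eta_N^{-2}$. In particular $\epsilon_Q\equiv Q_N\prod_n\eta_n=\pm1$, so $Q$ has degree $N$. Let
\begin{equation}
\A=\C[x_1,\dots,x_N]\big/\big(w_k(x)-e_k\big)_{k=1}^N .
\end{equation}
By Theorem \ref{th-Q}, $\A$ acts on $\RN$ through $x_k\mapsto\Q_k$, and its image contains $\B$. The \emph{multiplicity} of a solution $Q$ is the dimension of the local factor $\A_Q$ of $\A$ at $Q$.

\begin{lemma}\label{basis}
The $2^N$ square-free monomials form a basis of $\A$. The structure constants in this basis are polynomials in the $\Delta_m$ and the $e_k$.
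\end{lemma}

\begin{proof}
Give $x_j$ the weight $j(2N+1-j)$, and order monomials by weight, breaking ties lexicographically. The weight of $x_{k-m}x_{k+m}$ is that of $x_k^2$ minus $2m^2$. So the leading term of $w_k(x)-e_k$ is $x_k^2$. These leading terms are pairwise coprime, and by Buchberger's criterion the relations form a Gr\"obner basis. Reduction by them involves no division.
\end{proof}

\begin{lemma}\label{cyclic}
Let $\mathcal C$ be a commutative unital algebra of operators on a finite-dimensional space $V$. A covector $w$ is cyclic, that is $w\,\mathcal C=V^*$, if and only if it vanishes on no joint eigenvector. Such a covector exists if and only if all joint eigenspaces have dimension one. In that case $Y\mapsto wY$ is an isomorphism $\mathcal C\to V^*$.
\end{lemma}

\begin{proof}
The annihilator of $w\,\mathcal C$ is the largest invariant subspace of $\ker w$, and every nonzero invariant subspace contains a joint eigenvector. This proves the first claim. The second follows because there are finitely many eigenspaces. If $wY=0$, then $w\,\mathcal C\,Y=0$, so $Y=0$.
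\end{proof}

\begin{lemma}\label{ordered}
For an ordered chain, $\langle0|$ is cyclic for $\B$. The spectrum is then simple, and $\A\simeq\B$.
\end{lemma}

\begin{proof}
We first show by induction on $N$ that $\mathsf C(z)v=0$ for all $z$ implies $v\in\C|0\rangle$. This is the usual argument from the irreducibility theory of tensor products (cf.\ \cite{CP,Mol}), and we repeat it because $q$ may be a root of unity. The case $N=1$ is clear. Write $v=v_+\otimes|+\rangle+v_-\otimes|-\rangle$, and let primes refer to the first $N-1$ sites. The equation splits into
\[
\wa(z/\eta_N)\,\mathsf C'(z)v_-=0,\qquad \wc(z/\eta_N)\,\mathsf A'(z)v_-+\wb(z/\eta_N)\,\mathsf C'(z)v_+=0 .
\]
The first equation gives $v_-=\gamma|0\rangle'$. The second, at $z=p\eta_N$, gives $\gamma\prod_{n<N}(1-q^2\eta_N^2/\eta_n^2)=0$. The chain is ordered, so $\gamma=0$. Then $\mathsf C'(z)v_+=0$, and $v\in\C|0\rangle$.

Now let $v$ be an eigenvector of $\T$, and let $v_k$ be its nonzero component with the least number $k$ of down spins. The part of the eigenvalue equation with $k-1$ down spins reads $\mathsf C(z)v_k=0$. Hence $k=0$, that is $\langle0|v\rangle\neq0$. By Lemma \ref{cyclic}, $\langle0|$ is cyclic and $\dim\B=2^N$. Since $\B$ lies in the image of $\A$ and $\dim\A=2^N$, the two algebras are isomorphic.
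\end{proof}

\begin{theorem}\label{th-spec}
For all $q^2\neq1$ and all inhomogeneities the following hold.
\begin{itemize}
\item[\textsf{I)}] The eigenvalues of $\Q(z)$ are exactly the solutions of \eqref{sys}. The generalized eigenspace of a solution $Q$ has dimension equal to its multiplicity. The eigenvalues of $\T(z)$, with their algebraic multiplicities, are the polynomials $t_Q(z)$.
\item[\textsf{II)}] The map $Q\mapsto t_Q$ is injective on the solutions if and only if there is no complete string.
\end{itemize}
\end{theorem}

\begin{proof}
\textsf{I)} Let $f$ be a linear form in $x_1,\dots,x_N$. Compare its characteristic polynomial on $\RN$ with its characteristic polynomial on $\A$. By \eqref{Qop} and Lemma \ref{basis}, both depend continuously on $(p,\eta)$. By Lemmas \ref{cyclic} and \ref{ordered}, they agree for ordered chains, which are dense. So they always agree. Every eigenvalue of $\Q$ is a solution, and choosing $f$ to separate the solutions proves the statements on $\Q$. The statement on $\T$ follows from $\T=t_\Q$.

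\textsf{II)} If there is no directed cycle, some permutation of the sites gives an ordered chain. This changes neither \eqref{sys} nor $t_Q$. By Lemma \ref{ordered}, the coefficients of $t_x$ generate $\A$, so $t_Q$ determines $Q$.

Conversely, suppose there is a complete string. Let $\ell$ be the order of $q^2$ and put $\varsigma=q^\ell=\pm1$. Note that $\ell$ is odd if $\varsigma=1$. Write $\phi=(1-z^{2\ell}/y^{2\ell})\tilde\phi$, and let $P$ be a solution for the remaining $N-\ell$ sites, so that $W_P=\tilde\phi$ (take $P=1$ if $N=\ell$). Define
\[
Q^\pm(z)=P(z)\pm\gamma\,G(z),\qquad G(z)=z^\ell P(\varsigma z),\qquad \gamma^2=(-1)^{\ell+1}y^{-2\ell}.
\]
The part of $W_{Q^\pm}$ that is linear in $\gamma$ is $\pm\frac\gamma2(z/p)^\ell$ times
\begin{multline*}
(-1)^\ell P(pz)P(-\varsigma z/p)+\varsigma P(\varsigma pz)P(-z/p)\\+P(-pz)P(\varsigma z/p)+(-1)^\ell\varsigma P(-\varsigma pz)P(z/p).
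\end{multline*}
This vanishes if $\varsigma=-1$, and also if $\varsigma=1$ and $\ell$ is odd. Since $W_G=(-1)^\ell z^{2\ell}\tilde\phi$, we get $W_{Q^\pm}=\phi$.

By \eqref{id} and the oddness of $t_P$, both $F=P$ and $F=G$ satisfy
\[
t_P(z)F(z)=\tilde\phi(pz)F(z/q)-\tilde\phi(z/p)F(qz).
\]
Multiply this by $1-\varsigma z^{2\ell}/y^{2\ell}$, which equals $(\phi/\tilde\phi)(p^{\pm1}z)$, and compare with \eqref{id}. The two distinct solutions $Q^\pm$ then give the same eigenvalue $t_{Q^\pm}=(1-\varsigma z^{2\ell}/y^{2\ell})\,t_P$.
\end{proof}

\subsection{The exact range of simplicity}

The following is our main result.

\begin{theorem}\label{th-simple}
For all $q^2\neq1$ and all inhomogeneities, the spectrum of $\T(z)$ is simple if and only if the chain contains neither a complete string nor a crossing.

In that case $\B\simeq\A$, and $\RN$ is the regular representation of $\A$. In particular, $\T(z)$ is then diagonalizable if and only if \eqref{sys} has $2^N$ distinct solutions.
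\end{theorem}

\begin{proof}
A complete string rules out simplicity by Theorem \ref{th-spec}, since eigenvectors of $\Q$ for $Q^+$ and $Q^-$ lie in the same eigenspace of $\T$. So assume there is none. The values of the $\eta_n^2$ then split into maximal progressions $x,q^2x,\dots,q^{2m}x$ which do not close up. The sites of one progression form layers $I_0,\dots,I_m$, and the arrows are exactly those from a site of $I_{k+1}$ to a site of $I_k$. Hence a closed walk of length four follows two arrows forwards and two backwards.

\emph{Sufficiency.} Suppose there is no crossing. We transform the chain into an ordered one by the moves of Lemma \ref{moves}. The method is that of Pretzel \cite{Pr} for reorienting graphs. For linked sites put
\[
\omega(a,b)=\mathbf 1[a<b]-\mathbf 1[b\to a].
\]
Then $\omega(b,a)=-\omega(a,b)$. The sum of $\omega$ along a closed walk of length four is the number of steps on which the site index increases, minus $2$. If the four sites are distinct, this is nonzero only when they are visited in increasing or decreasing cyclic order, which would give a crossing. If they are not distinct, the sum vanishes by antisymmetry. So the sum is always zero.

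It follows that there is an integer function $h$ on the sites such that
\begin{equation}\label{height}
\omega(a,b)=h(a)-h(b)\qquad\text{for all linked } a,b.
\end{equation}
To construct it, choose $o_k\in I_k$ in each progression, and define $h(o_k)$ recursively by imposing \eqref{height} on the pairs $o_{k+1},o_k$. For $a\in I_k$ set $h(a)=h(o_j)+\omega(a,o_j)$, with $j=k+1$ or $j=k-1$. The walk $a,o_{k-1},o_k,o_{k+1}$ shows that the two choices agree when both exist. For $a\in I_{k+1}$ and $b\in I_k$, the walk $a,b,o_{k+1},o_k$ gives \eqref{height}. On sites without links put $h=0$.

If $h$ is constant, the chain is ordered. Otherwise let $U$ be the set where $h$ is maximal. If $a\in U$ is linked to $b\notin U$, then $\omega(a,b)>0$, so $a<b$ and $a\to b$. We can therefore bring all sites of $U$ to the beginning of the chain by \textsf{M2}, keeping the order within $U$ and within its complement. We then bring them to the end by \textsf{M3}. This changes $\omega(a,b)$ from $1$ to $0$ for linked $a\in U$, $b\notin U$, and leaves the other pairs unchanged. So $h-\mathbf 1_U$ satisfies \eqref{height} for the new chain, and it has a smaller range. After finitely many steps the chain is ordered, and Lemma \ref{ordered} gives simplicity and $\B\simeq\A$.

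The reversed chain also has no complete string and no crossing. By Lemmas \ref{moves} and \ref{cyclic}, $\B$ therefore has a cyclic vector as well, so $\RN\simeq\A$.

\emph{Necessity.} Suppose there is a crossing. The existence of a two-dimensional subspace on which $\T(z)$ is scalar is a closed condition on the parameters, by compactness of the Grassmannian. So we may perturb the other $N-4$ inhomogeneities and assume that none of them is linked to a site of the crossing. By \textsf{M2} we move the crossing to the sites $1,2,3,4$, and by \textsf{M2} and \textsf{M3} we can permute these four sites cyclically. Two of the four arrows point each way around the cycle. Using \textsf{M1} we thus reach one of the two cases
\[
\textsf{(a)}\ \ (\eta_1,\dots,\eta_4)=(qy,\,y,\,qy,\,y),\qquad\quad \textsf{(b)}\ \ (\eta_1,\dots,\eta_4)=(qy,\,y,\,y/q,\,y).
\]
Let $U_1$ be the subspace of vectors containing the factor $\sg_{12}$. Let $U_2$ be the subspace of vectors containing the factor $\sg_{34}$ in case \textsf{(a)}, and the factor $\sg_{14}\sg_{23}$ in case \textsf{(b)}. By Lemma \ref{singlet}, both are invariant, and $\T$ acts on them as follows, where the dots stand for $\eta_5,\dots,\eta_N$.
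\begin{itemize}
\item[\textsf{(a)}] On both $U_1$ and $U_2$ it acts as $\delta_y$ times the transfer matrix of $(qy,y,\dots)$.
\item[\textsf{(b)}] On $U_1$ it acts as $\delta_y$ times the transfer matrix of $(y/q,y,\dots)$. On $U_2$ it acts as $\delta_y\delta_{y/q}$ times the transfer matrix of $(\eta_5,\dots,\eta_N)$. By part \textsf{II} of Lemma \ref{singlet}, contraction with $\sg_{34}^t$ intertwines these two actions.
\end{itemize}
In both cases $U_2$ is a homomorphic image of $U_1$. So an element of $\B$ that vanishes on $U_1$ also vanishes on $U_2$.

Suppose the spectrum is simple, and let $w$ be a cyclic covector. Any covector vanishing on $U_1$ has the form $wY$ with $Y\in\B$. For all $Y'\in\B$, the covector $wY'Y=wYY'$ vanishes on $U_1$. Hence $Y$ vanishes on $U_1$, and therefore on $U_2$. Thus every covector vanishing on $U_1$ vanishes on $U_2$, that is $U_2\subset U_1$. This is false: $U_2$ contains a vector with a nonzero component in which the spins $1$ and $2$ are both up, and $U_1$ does not.
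\end{proof}

\textbf{Remark 2.} Let $q^2\neq-1$. The chains $(qy,y,y,qy)$ and $(qy,y,qy,y)$ have the same eigenvalues with the same algebraic multiplicities. The first has simple spectrum and the second does not.

\subsection{Homogeneous chain, massless and massive regimes}

We call a solution \emph{regular} if $Q(z)$ and $Q(-z)$ have no common root. A common root $z_0$ gives $\phi(pz_0)=\phi(z_0/p)=0$, and hence two linked sites. So \emph{all solutions are regular when no sites are linked}.

\begin{corollary}\label{cor}
For every $q^2\neq1$, the homogeneous chain has simple spectrum, and its eigenvalues correspond bijectively to the solutions of \eqref{hom}. Moreover, consider the two regimes
\begin{itemize}
\item[\textsf{I)}] $|q|=1$ and all $\eta_n$ real (massless);
\item[\textsf{II)}] $q$ real and all $|\eta_n|=1$ (massive).
\end{itemize}
In both, \eqref{sys} has $2^N$ distinct solutions. They are all regular, and they label an orthogonal eigenbasis of $\T(z)$ with $2^N$ distinct eigenvalues. In regime \textsf{I} the solutions are real and have no root on the imaginary axis, and exactly $\binom Nk$ of them have $k$ roots in the right half-plane.
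\end{corollary}

\begin{proof}
In all these cases no sites are linked, so Theorems \ref{th-spec} and \ref{th-simple} apply. Let $F$ be the set of sites where $\alpha$ and $\beta$ differ. By \eqref{Qop},
\[
\langle\alpha|\Q(z)|\beta\rangle=p^{\nu(\alpha,\beta)}\prod_{n\in F}\frac z{\eta_n},\qquad \nu(\alpha,\beta)=\sum_{n\in F,\ j\notin F}\operatorname{sgn}(n-j)\,\beta_n\beta_j .
\]
We have $\nu(\beta,\alpha)=\nu(-\alpha,\beta)=-\nu(\alpha,\beta)$, and $\nu\equiv|F|(N-|F|)$ modulo $2$. Hence $\Q_k^\dagger=\Q_k$ in regime \textsf{I}, and $\Q_k^\dagger=\pm(\prod_n\eta_n)\X\Q_{N-k}$ in regime \textsf{II}. So the $\Q_k$ are commuting normal operators, and simplicity gives $2^N$ distinct eigenvalues.

In regime \textsf{I}, an imaginary root $z_0$ of the real polynomial $Q$ would come with the root $-z_0$, contradicting regularity. Move $q$ along the unit circle to $1$ without passing through $-1$. The eigenvalues of $\Q$ vary continuously and keep degree $N$, and no root meets the imaginary axis. At $q=1$ we have $\Q(z)=\prod_n(1\pm z\sigma_n^x/\eta_n)$, which gives the count $\binom Nk$.
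\end{proof}

\textbf{Remark 3.} The roots of $Q$ are the Bethe roots of \cite{BBOY,NT15}, and they need not be distinct. For $N=2$ and $\Delta=3$, the polynomials $(1\pm iz)^2$ solve \eqref{hom}. This is why we work with the coefficients of $Q$.

\section{Eigenstates and scalar products}

\subsection{Construction of the eigenstates}

Define the Hurwitz determinant and its deformation
\begin{equation}
\Hu_0(Q)=\det_{1\le j,k\le N}\big[Q_{2k-j}\big],\qquad \Hu(Q)=\det_{1\le j,k\le N}\big[\Delta_{k-j}\,Q_{2k-j}\big].
\end{equation}
Since $\partial w_k/\partial Q_j=2(-1)^{k-j}\Delta_{k-j}Q_{2k-j}$, the Jacobian of \eqref{sys} is $2^N\Hu(Q)$. To a solution $Q$ we associate the operator
\begin{equation}
\Pi_Q=\Hu\Big(\frac{\Q+Q}2\Big).
\end{equation}
Up to a constant, this is the Bezoutian of \eqref{sys}, whose role in complete intersections is classical \cite{SS}.

\begin{proposition}\label{Pi}
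For every solution, $\Q(z)\Pi_Q=\Pi_Q\Q(z)=Q(z)\Pi_Q$. The operator $\Pi_Q$ is nonzero if and only if the eigenspace of $\Q$ for $Q$ has dimension one. In particular, if the spectrum is simple, the image of $\Pi_Q$ is the eigenspace of $\T$ for $t_Q$.
\end{proposition}

\begin{proof}
The $w_k$ are quadratic, so in $\A$ we have
\[
0=w_k(x)-w_k(Q)=\sum_j(\partial_jw_k)\Big(\frac{x+Q}2\Big)\,(x_j-Q_j).
\]
By Cramer's rule, $b=\Hu((x+Q)/2)$ satisfies $(x_j-Q_j)b=0$ for all $j$. This proves the first claim.

Next, $b\neq0$ in $\A$. A permutation $\sigma$ contributes to the determinant a product with indices $i_k=2k-\sigma(k)$. The sum $\sum_ki_k$ does not depend on $\sigma$, and $\sum_ki_k^2$ is minimal only for the identity. So, for the weights of Lemma \ref{basis}, the leading term of $b$ is $2^{-N}x_1\cdots x_N$. This monomial is square-free, and reduction only lowers weights.

A zero-dimensional local complete intersection has a one-dimensional socle \cite[Prop.~21.5, Cor.~21.19]{Ei}. So $b$ spans the socle of $\A_Q$ and lies in every nonzero ideal of $\A_Q$. Let $V_Q$ be the generalized eigenspace, which has dimension $\dim\A_Q$ by Theorem \ref{th-spec}. If $\Pi_Q\neq0$, there is $v\in V_Q$ with $bv\neq0$. The annihilator of $v$ in $\A_Q$ is then zero, so $V_Q\simeq\A_Q$, and the eigenspace is the socle. Conversely, if the eigenspace has dimension one, Lemma \ref{cyclic} shows that the image of $\A_Q$ in $\operatorname{End}V_Q$ has dimension $\dim V_Q$. Then $\A_Q$ acts faithfully and $\Pi_Q\neq0$.
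\end{proof}

\subsection{Scalar products and norms}

\begin{lemma}\label{lem-r}
For a regular solution $Q$ there is a unique odd polynomial $r$ of degree less than $2N$ such that
\begin{equation}\label{r}
Q(z/p)\equiv r(z)\,Q(pz),\qquad Q(-z/p)\equiv-r(z)\,Q(-pz)\pmod{\phi(z)} .
\end{equation}
It depends continuously on $(p,\eta,Q)$, and $r(\eta_n)\neq0$ for all $n$. If no sites are linked, then $r(z)\equiv t_Q(pz)/\phi(qz)$ modulo $\phi$.
\end{lemma}

\begin{proof}
The polynomials $Q(pz)$ and $Q(-pz)$ are coprime and have degree $N$. So there is a unique $E$ of degree less than $N$, continuous in the data, with $E(z)Q(pz)+E(-z)Q(-pz)=1$. Put $r(z)=E(z)Q(z/p)-E(-z)Q(-z/p)$. The relation $W_Q=\phi$ gives \eqref{r}, and the B\'ezout identity gives uniqueness. If $r(\eta_n)=0$, then $Q(\pm\eta_n/p)=0$, contradicting regularity. Finally, \eqref{id} gives $t_Q(pz)Q(pz)\equiv\phi(qz)Q(z/p)$, and $\phi(qz)$ is invertible modulo $\phi$ when no sites are linked.
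\end{proof}

Let $Q,Q'$ be regular solutions, with polynomials $r,r'$. For a set $I$ of sites, let $\mathcal E_I$ be the space of even polynomials of degree less than $2|I|$. It has dimension $|I|$. Define $\K_I\in\operatorname{End}\mathcal E_I$ by
\begin{equation}
(\K_If)(z)\equiv r(z)\,r'(z)\,f(qz)\quad\mod\ \prod_{a\in I}(1-z^2/\eta_a^2).
\end{equation}
We drop the index when $I=\{1,\dots,N\}$. For the homogeneous chain, the matrix of $\K_I$ in the basis $(z^2-1)^k$ consists of the Taylor coefficients of $r(z)r'(z)(q^2z^2-1)^k$ at $z^2=1$.

\begin{theorem}\label{th-norm}
Let $q^2\neq1$ and let the inhomogeneities be arbitrary.
\begin{itemize}
\item[\textsf{I)}] For every solution, $\langle0|\Pi_Q|0\rangle=2^{-N}\Hu_0(Q)$, and this is nonzero exactly when $Q$ is regular. In that case
\begin{equation}\label{states}
|Q\rangle=\frac{2^N}{\Hu_0(Q)}\,\Pi_Q|0\rangle,\qquad\langle Q|=\frac{2^N}{\Hu_0(Q)}\,\langle0|\Pi_Q
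\end{equation}
are right and left eigenstates with $\langle0|Q\rangle=\langle Q|0\rangle=1$.
\item[\textsf{II)}] For regular solutions $Q,Q'$ and all $\kappa\in\C^*$,
\begin{equation}\label{sp}
\langle Q|\kappa^{\mathsf S}|Q'\rangle=\det\nolimits_N(1+\kappa q\K),\qquad\quad \langle Q|Q\rangle=2^N\,\frac{\Hu(Q)}{\Hu_0(Q)} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Regularity.} For a polynomial $g$ with $g(0)=0$ and $\deg g\le N$, put
\[
H_g(z)=\tfrac12\big[Q(-z)g(z)-Q(z)g(-z)\big],\qquad f_g(z)=z^{-1}H_g(z/p)\in\mathcal E .
\]
In the bases $z^j$ and $z^{2k-2}$, with $1\le j,k\le N$, the map $g\mapsto f_g$ has matrix $(-1)^{j+1}p^{1-2k}Q_{2k-1-j}$. Expanding along the row $k=1$, and expanding $\Hu_0$ along the row $k=N$, we find its determinant:
\begin{equation}\label{det1}
(-1)^{N+N(N+1)/2}\;p^{-N^2}\;\Hu_0(Q)/Q_N .
\end{equation}
If $Q$ is regular, $H_g=0$ implies that $Q$ divides $g$, so $g=0$. If $Q(\pm z_0)=0$, all $H_g$ vanish at $z_0\neq0$, and the map is not onto. So $\Hu_0(Q)\neq0$ exactly when $Q$ is regular.

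\emph{Reduction to generic parameters.} Call $(p,\eta)$ generic if $q$ is not a root of unity, \eqref{SOV} holds, and \eqref{sys} has $2^N$ distinct solutions. The last condition is Zariski open, and it is nonempty by Corollary \ref{cor}. So generic parameters are dense. By Theorem \ref{th-spec}, the solutions are the joint eigenvalues of commuting matrices that depend continuously on $(p,\eta)$. Hence any solutions $Q,Q'$ are limits of solutions for generic parameters. Both sides of each formula to be proved are continuous, by \eqref{states} and Lemma \ref{lem-r}. We may thus assume the parameters generic. By Lemma \ref{ordered} and transposition, the eigenstates can then be normalized by $\langle0|Q\rangle=\langle Q|0\rangle=1$. We use this as their definition, and recover \eqref{states} at the end.

\emph{Scalar products.} Put $\varkappa_a=\prod_b\wa(p\eta_a/\eta_b)=p^{-N}\phi(q\eta_a)$. For a set $S$ of sites define
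\[
|S\rangle=\prod_{a\in S}\frac{\mathsf B(p\eta_a)}{\varkappa_a}\,|0\rangle,\qquad \langle S|=\langle0|\prod_{a\in S}\frac{\mathsf C(p\eta_a)}{\varkappa_a},
\]
and for $S\subset I$ put
\[
\mu_S^I=\prod_{a\in S,\ b\in I\setminus S}\frac{\wa(p\eta_a/\eta_b)}{\wb(p\eta_a/\eta_b)}=\prod_{a\in S,\ b\in I\setminus S}\frac{q^2\eta_a^2-\eta_b^2}{q(\eta_a^2-\eta_b^2)} .
\]
We use the following facts on the SOV basis, from \cite[Thm.~3.2, Prop.~3.1]{N13} and \cite[Thm.~3.1]{NT15}, written in our normalization. The $|S\rangle$ and the $\langle S|$ are bases, and
\begin{gather}
\langle S|S'\rangle=\delta_{S,S'}/\mu_S,\qquad \mathsf D(z)|S\rangle=\prod_{a\in S}\wa(z/\eta_a)\prod_{b\notin S}\wb(z/\eta_b)\,|S\rangle,\label{sov1}\\
\mathsf C(p\eta_a)|S\rangle=0,\qquad\langle S|\mathsf B(p\eta_a)=0\qquad\text{for }a\notin S.\label{sov2}
\end{gather}
By \eqref{sov2}, we may replace $\mathsf B$ and $\mathsf C$ by $\T$ in the definitions of $|S\rangle$ and $\langle S|$. With Lemma \ref{lem-r} this gives
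\[
\langle Q|S\rangle=\langle S|Q\rangle=\prod_{a\in S}\rho_a,\qquad\rho_a=t_Q(p\eta_a)/\varkappa_a=p^Nr(\eta_a).
\]
Next we have, for every set $I$ of sites,
\begin{equation}\label{Z}
Z_I(\kappa)\equiv\sum_{S\subset I}\kappa^{|S|}\mu_S^I\prod_{a\in S}\rho_a\rho_a'=\det\big(1+\kappa\,q^{N+1-|I|}\K_I\big).
\end{equation}
Indeed, evaluation at the points $\eta_a$, $a\in I$, gives
\[
\det(1+\xi\K_I)=\frac{\det\big[\eta_a^{2k}+\xi\, r(\eta_a)r'(\eta_a)\,(q\eta_a)^{2k}\big]}{\det\big[\eta_a^{2k}\big]},\qquad 0\le k<|I| .
\]
Expand the numerator by rows. The set $S$ of rows in which the second term is chosen produces the ratio of Vandermonde determinants $q^{|S|(|I|-1)}\mu_S^I$, and this proves \eqref{Z}. Inserting $1=\sum_S\mu_S|S\rangle\langle S|$ now gives the first formula in \eqref{sp}.

\emph{Norm.} Take $Q'=Q$, and let $\dot W_g$ be the derivative of $W_Q$ in the direction $g$. By \eqref{r}, modulo $\phi$,
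\begin{align*}
H_g(z/p)&\equiv-\tfrac12\,r(z)\big[Q(-pz)g(z/p)+Q(pz)g(-z/p)\big],\\
r(z)H_g(pz)&\equiv-\tfrac12\big[Q(-z/p)g(pz)+Q(z/p)g(-pz)\big].
\end{align*}
Since $qf_g(qz)=z^{-1}H_g(pz)$, it follows that
\[
(1+q\K)f_g\equiv-z\,r(z)\cdot z^{-2}\dot W_g(z).
\]
The map $g\mapsto z^{-2}\dot W_g\in\mathcal E$ has matrix $2(-1)^j\Delta_{k-j}Q_{2k-j}$, and so determinant $(-1)^{N(N+1)/2}2^N\Hu(Q)$. Multiplication by $-zr(z)$ modulo $\phi$ has determinant $\prod_a(-\eta_ar(\eta_a))$ on $\mathcal E$. Together with \eqref{det1} this gives
\[
\Hu_0(Q)\,\langle Q|Q\rangle=2^N\Hu(Q)\;\epsilon_Q\prod_a\rho_a .
\]
Now $\Lx(p)$ is $\wa(p)$ times the permutation operator. So $\varkappa_n^{-1}\mathsf B(p\eta_n)$ maps the state with down spins at the sites $1,\dots,n-1$ to the state with down spins at the sites $1,\dots,n$. Thus $|\{1,\dots,N\}\rangle=\X|0\rangle$, and $\prod_a\rho_a=\langle Q|\X|0\rangle=\epsilon_Q$. This proves the second formula in \eqref{sp}.

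Finally, $\Pi_Q$ annihilates the other eigenstates and multiplies $|Q\rangle$ by $\Hu(Q)$. Hence
\[
\Pi_Q=\Hu(Q)\,\frac{|Q\rangle\langle Q|}{\langle Q|Q\rangle}=2^{-N}\Hu_0(Q)\,|Q\rangle\langle Q| ,
\]
which proves \textsf{I}.
\end{proof}

\textbf{Remark 4.} In the two regimes of Corollary \ref{cor}, $\langle Q|$ is the Hermitian conjugate of $|Q\rangle$. So \eqref{sp} is the squared Hilbert space norm, whose computation was left open in \cite[Sec.~6.1]{N13}. As in the Gaudin--Korepin formula \cite{Ko}, it is proportional to the Jacobian of the equations for the spectrum. For $N=3$ it equals $8(Q_1Q_2-\Delta^2Q_3)/(Q_1Q_2-Q_3)$.

\section{Form factors of the spin operators}

\subsection{Preliminary comments}

For generic parameters the operators $\T(p\eta_b)$ are invertible, and any $2\times2$ matrix $Y$ acting at the site $n$ is given by
\begin{equation}\label{inv}
Y_n=\prod_{b<n}\T(p\eta_b)\;\tr_0\big[\M_0(p\eta_n)\,Y_0\,\sigma_0^x\big]\;\prod_{b\le n}\T(p\eta_b)^{-1}.
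\end{equation}
This is \cite[Prop.~5.1]{N13}, the antiperiodic version of the formula of Kitanine, Maillet and Terras \cite{KMT}. For $Y=\sigma^-$ the trace is $\mathsf D(p\eta_n)$, and for $Y=\sigma^z$ it is $\mathsf C(p\eta_n)-\mathsf B(p\eta_n)$.

When some sites are linked, \eqref{inv} has poles. They cancel in matrix elements between regular states, so the formulae below need no condition on the inhomogeneities.

\subsection{Results}

\begin{theorem}\label{th-ff}
Let $q^2\neq1$, let the inhomogeneities be arbitrary, and let $Q,Q'$ be regular solutions. Put $\Phi_n=\prod_{b\le n}r(\eta_b)/r'(\eta_b)$ and $\hat n=\{1,\dots,N\}\setminus\{n\}$.
\begin{itemize}
\item[\textsf{I)}] The transverse form factors are
\begin{equation}
\langle Q|\sigma_n^-|Q'\rangle=\epsilon_Q\epsilon_{Q'}\langle Q|\sigma_n^+|Q'\rangle=p^Nr(\eta_n)\,\Phi_{n-1}\det\nolimits_{N-1}\big(1+q^2\K_{\hat n}\big).
\end{equation}
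\item[\textsf{II)}] One has $\langle Q|\sigma_n^z|Q\rangle=0$. If $Q\neq Q'$, the polynomial
\[
f_0(z)=z^{-1}\big[Q(z/p)Q'(-z/p)-Q(-z/p)Q'(z/p)\big]
\]
is an eigenvector of $\K$. If $\bar\K$ is the operator induced on $\mathcal E/\C f_0$, then
\begin{equation}
\langle Q|\sigma_n^z|Q'\rangle=(\Phi_{n-1}-\Phi_n)\det\nolimits_{N-1}\big(1+q\bar\K\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\textsf{I)} As in the proof of Theorem \ref{th-norm}, we may take the parameters generic. By \eqref{inv},
\[
\langle Q|\sigma_n^-|Q'\rangle=\frac{\Phi_{n-1}}{\varkappa_n\rho'_n}\,\langle Q|\mathsf D(p\eta_n)|Q'\rangle .
\]
Insert the SOV basis and use \eqref{sov1}. Since $\wb(p)=0$, only the sets $S=S'\cup\{n\}$ with $S'\subset\hat n$ contribute. For these,
\[
\mu_S\prod_{a\in S}\wa(p\eta_n/\eta_a)\prod_{b\notin S}\wb(p\eta_n/\eta_b)=\varkappa_n\,\mu_{S'}^{\hat n}.
\]
Hence $\langle Q|\mathsf D(p\eta_n)|Q'\rangle=\varkappa_n\rho_n\rho_n'Z_{\hat n}(1)$, and \eqref{Z} gives the formula for $\sigma_n^-$. The formula for $\sigma_n^+$ follows from $\sigma_n^+=\X\sigma_n^-\X$.

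\textsf{II)} The operator $\mathsf B$ raises $\mathsf S$ by one and $\mathsf C$ lowers it by one, so $\mathsf C-\mathsf B=[\T,\mathsf S]$. For generic parameters, \eqref{inv} and \eqref{sp} give
\[
\langle Q|\sigma_n^z|Q'\rangle=(\Phi_n-\Phi_{n-1})\,\langle Q|\mathsf S|Q'\rangle=(\Phi_n-\Phi_{n-1})\,\partial_\kappa\det(1+\kappa q\K)\big|_{\kappa=1}.
\]
By continuity this holds for all parameters, and it vanishes for $Q=Q'$.

Let $Q\neq Q'$. Then $f_0\in\mathcal E$, and $f_0\neq0$, since otherwise the regular polynomial $Q$ would divide $Q'$. By \eqref{r},
\[
q\K f_0\equiv z^{-1}r(z)r'(z)\big[Q(pz)Q'(-pz)-Q(-pz)Q'(pz)\big]\equiv-f_0\pmod\phi .
\]
So $\det(1+\kappa q\K)=(1-\kappa)\det(1+\kappa q\bar\K)$, and differentiating at $\kappa=1$ completes the proof.
\end{proof}

\section{Conclusion and outlook}

\subsection{Results}

For all inhomogeneities and all $q^2\neq1$, the quadratic system \eqref{sys} gives the spectrum of the antiperiodic transfer matrix, and complete strings and crossings are the only obstructions to its simplicity. For the $XXZ$ chain with real $\Delta\neq\pm1$, every eigenstate is given by \eqref{states}, and
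\[
1=2^{-N}\sum_Q\frac{\Hu_0(Q)}{\Hu(Q)}\,|Q\rangle\langle Q| ,
\]
where the sum runs over the $2^N$ solutions of \eqref{hom}. With Theorem \ref{th-ff}, this turns every spin correlation function of the finite chain into a finite sum of products of determinants.

\subsection{Comparison with the SOV results}

Condition \eqref{SOV} excludes both coinciding and linked inhomogeneities. Theorem \ref{th-simple} shows that coincidences alone never destroy simplicity, and that links do so only in the two stated patterns. Under \eqref{SOV}, the first determinant in \eqref{sp} is the usual SOV scalar product \cite{N13,PT}, and Theorem \ref{th-ff} computes the same matrix elements as \cite[Thms.~6.1, 6.2]{N13}. What is added is their validity outside \eqref{SOV}, for explicitly normalized nonzero states and with no assumption that the Bethe roots are distinct, together with the Hurwitz formula for the norm.

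\subsection{Outlook}

Three questions are not answered here. When the spectrum is not simple, we have not computed the dimensions of the degenerate eigenspaces. Theorem \ref{th-ff} does not cover the non-regular solutions, which occur only in chains with linked sites. Finally, all our results are at finite $N$. The number of roots in the right half-plane, which by Corollary \ref{cor} divides the massless spectrum into sectors of the same sizes as the magnetization sectors of the periodic chain, may be a useful label in the study of the thermodynamic limit.

\end{document}
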